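# Recentered mean-field variational inference is efficient for mixed membership models: Theory and bootstrap in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixed membership models are usually fitted by mean-field variational inference. The resulting estimator converges to a surrogate parameter, and bootstrap intervals built from it cover that surrogate. We show that the same mean-field computations give valid and efficient inference for the true parameter. The estimator sets the gradient of the evidence lower bound equal to its parametric bootstrap mean. We first prove that, as the number of items $J$ grows, each coordinate of this estimator attains the Cramér–Rao bound of the exact marginal likelihood. This holds for every Dirichlet parameter, after adding a pseudo-count to the working prior when a component is at most $1/2$. We then prove that the empirical bootstrap gives simultaneous confidence intervals for all true parameters. The number of items may range from a large constant up to $\log^7J=o(n)$, where $n$ is the sample size. The efficiency result extends to latent Dirichlet allocation.

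## 1. Introduction

Variational inference replaces an intractable log-likelihood by a lower bound, the ELBO, that is cheap to optimize. Mixed membership models are among its main applications. They include latent Dirichlet allocation (LDA) for text (Blei et al., 2003), the Grade of Membership model for surveys (Erosheva et al., 2007), and the admixture model in genetics (Pritchard et al., 2000).

In a few models the maximizer of the ELBO is asymptotically normal around the true parameter (Hall et al., 2011; Bickel et al., 2013). In general it is normal around a different point, $\theta_{ELBO}$ (Westling and McCormick, 2019). Chen, Wang and Erosheva (2018) proved that the bootstrap gives valid confidence intervals (CIs) for $\theta_{ELBO}$ when the dimension $d$ satisfies $d^2/n\to0$, and they applied this to a mixed membership model. Their work leaves three questions. Can variational computations give CIs for the true parameter? How much precision is lost relative to maximum likelihood? Can $d$ exceed $n$?

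Recent work gives partial answers. Balke, Bonhomme and Lamadon (2026) remove the bias by indirect inference. They work in fixed dimension and assume that the map from the true parameter to $\theta_{ELBO}$ is one-to-one. Cui and Xu (2026) prove efficiency in high-dimensional latent factor models. They use the marginal likelihood with a Gaussian working prior, and they take the number of items to be polynomially related to $n$. For mixed membership models there are contraction rates (Pati et al., 2018), results on the accuracy of the mean-field posterior (Ghorbani et al., 2019; Zhong et al., 2025), and entrywise error bounds for spectral estimators (Chen, Huang and Gu, 2024). These do not provide efficient CIs.

In this paper we answer the three questions for the model and variational family of Chen, Wang and Erosheva (2018). We subtract from the ELBO gradient its mean under the model. This device is classical (McCullagh and Tibshirani, 1990; Kuk, 1995; Gallant and Tauchen, 1996), and it is a score version of the proposal of Balke et al. (2026). It always yields an unbiased estimating equation, but such an equation may be singular or inefficient. We prove that here it is nonsingular and asymptotically loses no information on any coordinate. We also prove that its root can be bootstrapped when $d$ is exponentially large in a power of $n$. To our knowledge, no estimator was previously known to attain the information bound in this model with a growing number of items.

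**Outline.** Section 2 describes the model and explains why the mean-field bias can be removed at no cost. Section 3 defines the estimator and the CIs. Section 4 contains the two main theorems. Section 5 treats LDA and two-sample comparisons, and Section 6 discusses limitations. All proofs are in Appendix A.

## 2. Variational inference in mixed membership models

We observe IID response vectors of $n$ individuals on $J$ items, each with $Q\ge2$ categories. There are $K\ge2$ groups. An individual has membership $\lambda\sim\mathrm{Dirichlet}(\alpha)$. Independently for each item $j$, the individual draws a group $k$ from $\lambda$ and then answers $c$ with probability $\pi_{jck}$. Thus the responses $X=(X_1,\dots,X_J)$ are independent given $\lambda$, with

$$
P(X_j=c\mid\lambda)=p_{jc}:=\pi_{jc}^T\lambda,\qquad \pi_{jc}=(\pi_{jc1},\dots,\pi_{jcK})^T,\qquad\sum_c\pi_{jc}=\mathbf 1 .
$$

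Let $\Pi$ be the $JQ\times K$ matrix with rows $\pi_{jc}^T$. The parameter is $\theta=(\alpha,\Pi)$. After dropping the last category of each item, it has $d=K+JK(Q-1)$ free coordinates. A *direction for item $j$* is a family $z=(z_c)$ of vectors in $\mathbb R^K$ with $\sum_cz_c=0$. We identify it with its free coordinates.

The mean-field family gives $\lambda$ a $\mathrm{Dirichlet}(\gamma)$ law and gives the group of item $j$ an independent categorical law $\delta_j$. Let $\mathcal E(\theta|x)$ be the ELBO of one individual, maximized over $(\gamma,\delta)$. Write $\Psi$ for the digamma function.

**Lemma 1.** *If $\min_k\alpha_k>1/2$, the optimal $(\gamma,\delta)$ is unique and is determined by a strictly concave problem in $K$ variables. With $u_k=e^{\Psi(\gamma_k)}/J$,*

$$
\frac{\partial\mathcal E}{\partial\alpha_k}=\log u_k+\text{(a term free of }x),\qquad z^T\nabla_{\pi_j}\mathcal E=\frac{z_{x_j}^Tu}{\pi_{jx_j}^Tu}.\tag{1}
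$$

### 2.1 Why the bias can be removed at no cost

This subsection is informal. When $J$ is large, $u$ is close to $\lambda$, so (1) is close to the score we would use if $\lambda$ were observed. The difficulty lies in $K(K-1)$ special directions. For $k\ne l$ let

$$E_{kl}=(e_k-e_l)e_l^T,$$

where $e_k$ is the $k$-th unit vector. Moving $\Pi$ along $\Pi E_{kl}$ has the same effect as moving $\lambda$ along $E_{kl}\lambda$. Such a move can be detected only through the shape of the Dirichlet law. When $\alpha_k>2$, its score is

$$
s_{kl}=\alpha_l-(\alpha_k-1)\frac{\lambda_l}{\lambda_k}.\tag{2}
$$

In this direction the leading terms of (1) cancel. Because $e^{\Psi(\gamma)}\approx\gamma-\frac12$, an offset noted by Asuncion et al. (2009), the derivative of the ELBO converges to

$$
\Big(\alpha_l-\frac12\Big)-\Big(\alpha_k-\frac12\Big)\frac{\lambda_l}{\lambda_k}.\tag{3}
$$

The mean of (3) is $-\frac12-\frac{\alpha_l}{2(\alpha_k-1)}$, so the ELBO gradient stays biased however many items there are. But (3) is an affine function of (2). After centering, the two define the same estimating equation.

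When $\alpha_k\le2$, the ratio $\lambda_l/\lambda_k$ has infinite variance and this argument fails. Individuals close to the face $\lambda_k=0$ then dominate, and they need a separate analysis.

## 3. Recentering and bootstrapping the variational estimator

Fix a pseudo-count $\tau\ge0$ and define the *variational score*

$$S_\theta(x)=\nabla_\theta\,\mathcal E(\alpha+\tau\mathbf 1,\Pi\,|\,x).$$

For $\tau=0$ this is the ordinary ELBO gradient. For $\tau\ge1/2$, Lemma 1 applies to every $\alpha$. With $\mathbb P_n$ denoting the sample average, the *recentered equation* is

$$
G_n(\vartheta):=\mathbb P_nS_\vartheta-\mathbb E_\vartheta S_\vartheta(X)=0.\tag{4}
$$

The second term is a parametric bootstrap mean. It is taken under $\vartheta$ itself, without the pseudo-count, so (4) is exactly unbiased for every $J$ and $\tau$.

To select a root we use a moment estimator $\tilde\theta$. It minimizes the largest absolute difference between the fitted and observed cell proportions in all four-way marginal tables. The minimum is over the compact set given by the bounds in (A1–2) below. The *recentered variational estimator* $\hat\theta$ is the root of (4) nearest to $\tilde\theta$ in the maximum norm. If no nearest root exists, we set $\hat\theta=\tilde\theta$.

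> **Confidence intervals for the true parameter.**
>
> 1. Compute $\tilde\theta$ and solve (4) to obtain $\hat\theta$.
> 2. Resample $n$ individuals with replacement. Let $\hat\theta^*$ be the root of the resampled equation nearest to $\hat\theta$.
> 3. For one coordinate $\theta_r$, report the interval between the $\beta/2$ and $1-\beta/2$ bootstrap quantiles of $\hat\theta_r^*$.
> 4. For all coordinates at once, report $\hat\theta_r\pm\hat q$, where $\hat q$ is the $1-\beta$ bootstrap quantile of $\|\hat\theta^*-\hat\theta\|_\infty$.

Groups are identified only up to a permutation. In all statements we relabel $\tilde\theta$, and with it $\hat\theta$ and $\hat\theta^*$, by the permutation that brings $\tilde\theta$ closest to $\theta$.

## 4. Efficiency and bootstrap consistency

From now on $\theta$ is the true parameter and $S=S_\theta(X)$. We write $|\cdot|$ for the Euclidean norm and its operator norm, $\|\cdot\|_\infty$ for the maximum norm and its operator norm, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. The numbers $K$ and $Q$ are fixed, while $J$, $\Pi$ and $\tau$ may change with $n$. Put

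$$\varepsilon=\sqrt{(1+\tau)/J}.$$

**Assumptions.** For a known constant $\kappa\in(0,1)$:

- **(A1)** $\alpha$ is fixed and lies in $[\kappa,1/\kappa]^K$.
- **(A2)** $\pi_{jck}\ge\kappa$ for all $j,c,k$, and the smallest eigenvalue of $\Pi^T\Pi/J$ is at least $\kappa$.
- **(A3)** $\min_k\alpha_k+\tau\ge\frac12+\kappa$.

(A2) says that the group profiles are interior and linearly independent. No anchor items or pure individuals are required. (A3) holds whenever $\tau\ge1/2$. For small $\kappa$, it also holds with $\tau=0$ if all $\alpha_k>1/2$. Constants $C$ depend only on $(K,Q,\kappa,\alpha)$.

### 4.1 Efficiency

Let $S^{ML}$ be the score of the exact marginal likelihood of $X$, and let $\mathcal I=\mathrm{Cov}(S^{ML})$ be its Fisher information. The Jacobian, influence function and sandwich covariance of (4) are

$$H=\mathbb E\{S\,(S^{ML})^T\},\qquad\varphi=H^{-1}(S-\mathbb ES),\qquad\Sigma=\mathrm{Cov}(\varphi).$$

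We will identify the limit of $\varphi$. Let $\mathcal R=\{k:\alpha_k>2\}$. Let $s$ be the vector formed by $\log\lambda_k-\mathbb E\log\lambda_k$ for all $k$, and by $s_{kl}$ for $k\in\mathcal R$, $l\ne k$. These functions are linearly independent, as their singularities on the faces of the simplex show. Hence $\mathcal I_0=\mathbb Ess^T$ is positive definite. Write

$$\mathcal I_0^{-1}s=\big(\eta^\circ,(B^\circ_{kl})\big),\qquad B^\circ=\sum_{k\in\mathcal R}\sum_{l\ne k}B^\circ_{kl}E_{kl}.$$

Let $S_j^\circ$ be the score for item $j$ when $\lambda$ is observed, so that $z^TS_j^\circ=z_{X_j}^T\lambda/p_{jX_j}$. Put $M_j=\mathrm{Cov}(S_j^\circ)$ and

$$\varphi^\circ=\Big(\eta^\circ,\ \Pi B^\circ+(M_j^{-1}S_j^\circ)_{j\le J}\Big).$$

**Theorem 1.** *Assume (A1–3). There is $\varepsilon_0>0$ such that, for $\varepsilon\le\varepsilon_0$, the matrices $H$ and $\mathcal I$ are invertible, $\|H^{-1}\|_\infty\le C\varepsilon^{-2}$, and*

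$$\mathrm{Cov}(\varphi^\circ)\preceq\mathcal I^{-1}\preceq\Sigma .\tag{5}$$

*As $\varepsilon\to0$, uniformly in $(J,\tau,\Pi)$,*

$$
\max_{r\le d}\|\varphi_r-\varphi_r^\circ\|_2\to0,\qquad\max_{r,r'\le d}\big|(\Sigma-\mathcal I^{-1})_{rr'}\big|\to0,\qquad\max_{r\le d}\frac{\Sigma_{rr}}{(\mathcal I^{-1})_{rr}}\to1 .\tag{6}
$$

The proof is in Appendix A.3. For bounded $\tau$, the condition $\varepsilon\to0$ just means $J\to\infty$. In particular, if all $\alpha_k>1/2$, the ordinary mean-field gradient is efficient once its mean is removed.

The theorem also evaluates the information bound. If all $\alpha_k\le2$, then $B^\circ=0$, and every coordinate is estimated as precisely as if the memberships were observed. Each group with $\alpha_k>2$ adds an explicit variance term. The threshold $2$ is the familiar one for estimating the endpoint of a density (Smith, 1985).

### 4.2 Bootstrap in fixed and increasing dimension

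Let $P^*$ be the bootstrap law given the data, and let $Z\sim N(0,\Sigma)$.

**Theorem 2.** *Assume (A1–3). There are constants $\varepsilon_0>0$ and $C_1$ such that the following holds whenever $\varepsilon\le\varepsilon_0$ and*

$$\Delta_n:=C_1\varepsilon^{-C_1}\Big(\frac{\log^7(nJ)}{n}\Big)^{1/6}\le1 .$$

*With suprema taken over all hyperrectangles $U\subset\mathbb R^d$,*

$$\sup_U\big|P\{\sqrt n(\hat\theta-\theta)\in U\}-P(Z\in U)\big|\le\Delta_n .$$

*With probability at least $1-C_1/n$,*

$$\|\hat\theta-\theta-\mathbb P_n\varphi\|_\infty\le C_1\varepsilon^{-C_1}\frac{\log(nJ)}n\tag{7}$$

*and*

$$\sup_U\big|P^*\{\sqrt n(\hat\theta^*-\hat\theta)\in U\}-P(Z\in U)\big|\le\Delta_n .$$

*Thus the percentile intervals and the simultaneous intervals of Section 3 cover the true parameter with probability $1-\beta+O(\Delta_n)$.*

The proof is in Appendix A.4. The remainder in (7) contains no approximation bias, so $n$ may be arbitrarily large relative to $J$. With $\tau=1/2$, the CIs are valid for every fixed, sufficiently large $J$. For growing $J$, one explicit choice of $\tau$ gives both validity and efficiency.

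**Corollary 3.** *Assume (A1–2), $J\to\infty$ and $\log^7J=o(n)$. Take*

$$\tau=\frac12+\frac{J}{\log\{n/\log^7(nJ)\}} .$$

*Then the CIs of Section 3 have asymptotic coverage $1-\beta$ for the true parameter. Moreover, uniformly in $r\le d$,*

$$\frac{\sqrt n(\hat\theta_r-\theta_r)}{\sqrt{(\mathcal I^{-1})_{rr}}}\overset{D}{\to}N(0,1).$$

Indeed, with this choice $\varepsilon\to0$ and $\varepsilon^{-2}\le\log\{n/\log^7(nJ)\}$, so $\Delta_n\to0$. The same conclusions hold for any fixed $\tau$ satisfying (A3), provided $J\to\infty$ no faster than a small power of $n$.

*Remark 1 (Simulation).* Equation (4) can be solved by the iteration $\vartheta\leftarrow\vartheta+\hat H^{-1}G_n(\vartheta)$, started at $\tilde\theta$. Here $\hat H$ is a simulated covariance, under $\tilde\theta$, between the variational score and the complete-data score. At each step, $\mathbb E_\vartheta S_\vartheta$ is replaced by an average over a fresh simulated sample. Part 5 of Appendix A.4 shows that $O(\log n)$ steps and polynomially many draws reach the accuracy of (7). The marginal likelihood of a full response vector is never evaluated.

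## 5. Two applications

### 5.1 Latent Dirichlet allocation

LDA is the submodel in which all items share one $Q\times K$ topic matrix $\pi$. Then $J$ is the document length and $Q$ is the vocabulary size. The recentered LDA equation is (4) with its item components averaged over $j$. Let $\Sigma_{LDA}$ be its sandwich covariance and $\mathcal I_{LDA}$ the Fisher information of one document.

**Corollary 4.** *Fix $(\alpha,\pi)$ and assume (A1–3). For $\varepsilon\le\varepsilon_0$, the recentered LDA equation has a nonsingular Jacobian. As $\varepsilon\to0$, both $\Sigma_{LDA}$ and $\mathcal I_{LDA}^{-1}$ converge to $\mathrm{Cov}(\eta^\circ,\pi B^\circ)$. Hence the efficiency relative to maximum likelihood tends to one for every $\alpha_k$. It also tends to one for every $\pi_{cl}$ such that $\pi_{ck}\neq\pi_{cl}$ for some $k\in\mathcal R$.*

For the remaining topic entries both variances tend to zero, and we make no claim about their ratio.

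### 5.2 Two-sample comparison

Suppose two independent samples come from models with the same $\Pi$ and with Dirichlet parameters $\alpha^{(1)}$ and $\alpha^{(2)}$. Fit them separately and match the groups through the estimated profiles. By (A2) and Theorem 2, the match is correct with probability tending to one when $\Delta_n\to0$ in both samples.

The distance over hyperrectangles is subadditive under convolution. Therefore the bootstrap consistently estimates the law of $\hat\alpha^{(1)}-\hat\alpha^{(2)}$ around $\alpha^{(1)}-\alpha^{(2)}$. A comparison of the kind made by Chen, Wang and Erosheva (2018) then gives a CI for the size of the true change, in addition to a test of no change.

## 6. Discussion

**The two bootstraps.** Chen, Wang and Erosheva (2018) advise against parametric bootstrap CIs, because the variational estimator does not return the parameter used for simulation. Equation (4) uses the parametric bootstrap to measure that discrepancy and remove it. The empirical bootstrap then measures the remaining sampling error.

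**The role of conjugacy.** In the special directions, the limiting mean-field error only changes the coefficients in (2). This depends on the Dirichlet form of the membership law. In other models, recentering still gives an unbiased equation, but there is no reason to expect full efficiency.

**Limitations.** We assume a correctly specified model, fixed $K$ and $Q$, and response probabilities bounded away from zero. The constant $\varepsilon_0$ is not explicit, so the theorems do not certify a particular short questionnaire. At any given $J$, the invertibility of $H$ can be examined by simulation. Efficiency is proved as $J\to\infty$ for coordinates and for subvectors of fixed length, not for arbitrary dense contrasts. We have not analyzed the cost of computing $\tilde\theta$. Any initial estimator with error $O(\sqrt{\log(nJ)/n})$ in the maximum norm can replace it.

## Appendix A. Proofs

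Throughout, $a=\alpha+\tau\mathbf 1$ and $\varepsilon\le1$. By (A1) and (A3), $a_k-\frac12\asymp a_k\asymp1+\tau$. We often use $1/J\le\varepsilon^2$. For a direction $V$ of $\Pi$, $\|V\|_\infty$ means its largest absolute entry.

### A.1 Proof of Lemma 1

We give the proof for the Dirichlet parameter $a$. Given $\delta$, put $n_k=\sum_j\delta_{jk}$. The optimal $\gamma$ is $\gamma_k=a_k+n_k$. Up to a term depending only on $(a,J)$, the ELBO then equals

$$\sum_{j,k}\delta_{jk}\log\frac{\pi_{jx_jk}}{\delta_{jk}}+\sum_k\log\Gamma(a_k+n_k).$$

For $w>0$ put $\gamma(w)=\Psi^{-1}(\log w)$ and

$$r_k(w)=\{\gamma(w)-a_k\}\log w-\log\Gamma(\gamma(w)).$$

By strict convexity of $\log\Gamma$, we have $\log\Gamma(a_k+n_k)=\max_w\{n_k\log w-r_k(w)\}$, attained only at $\gamma(w)=a_k+n_k$. Maximizing over $\delta$ first gives $\delta_{jk}\propto w_k\pi_{jx_jk}$ and leaves

$$\max_{w\in(0,\infty)^K}\Big\{\sum_j\log(\pi_{jx_j}^Tw)-\sum_kr_k(w_k)\Big\}.\tag{8}$$

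With $\omega(w)=\gamma(w)-w$, differentiation gives

$$r_k'(w)=1-\frac{a_k-\omega(w)}w,\qquad r_k''(w)=\frac{a_k-\{\gamma-1/\Psi'(\gamma)\}}{w^2}.$$

We use the standard inequalities $\Psi(\gamma)<\log\gamma$ and $\Psi'(\gamma)>1/\gamma$ for $\gamma>0$, and $\Psi(\gamma)>\log(\gamma-\frac12)$ and $\Psi'(\gamma)<1/(\gamma-\frac12)$ for $\gamma>\frac12$. They show that $\omega$ and $\gamma-1/\Psi'(\gamma)$ both lie in $(0,\frac12)$.

Hence $r_k$ is strictly convex, tends to infinity at $0$, and grows linearly at infinity. So (8) has a unique interior maximizer $w=Ju$, which is smooth in the parameters. The envelope theorem gives (1). $\square$

Stirling's expansion of $\Psi$ can be differentiated term by term. For $w$ bounded away from zero, it gives

$$|\omega(w)-\tfrac12|\le C/w,\qquad|\omega'(w)|\le C/w^2,\qquad|\omega''(w)|\le C/w^3.\tag{9}$$

### A.2 Local behavior of $u$

We extend (8) to arrays $x=(x_{jc})$ in which each $x_j$ is a probability vector, replacing its first sum by $\sum_{j,c}x_{jc}\log(\pi_{jc}^Tw)$. Define

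$$
g(u)=\frac1J\sum_{j,c}\frac{x_{jc}\pi_{jc}}{\pi_{jc}^Tu},\qquad A(u)=-\nabla g(u),\qquad h_k=\frac{a_k-\omega(Ju_k)}{Ju_k},\qquad m_k=-\frac{dh_k}{du_k}.
$$

Put $m=\mathrm{diag}(m_k)$ and $\Omega=A(u)+m$. The first-order condition is

$$g(u)+h(u)=\mathbf 1.\tag{10}$$

Since $g\ge0$, we have $Ju_k\ge a_k-\frac12$. Since $u^Tg(u)=1$, we have $\mathbf 1^Tu=1+u^Th$. Together with $m_k=Jr_k''(Ju_k)$ and (9), these facts give, for every $x$,

$$
u_k\ge\frac{\varepsilon^2}C,\quad1\le\mathbf 1^Tu\le C,\quad h_k\asymp\frac{\varepsilon^2}{u_k},\quad m_k\asymp\frac{\varepsilon^2}{u_k^2},\quad|h_k''|\le\frac{C\varepsilon^2}{u_k^3},\quad|\Omega^{-1}|\le\frac C{\varepsilon^2}.\tag{11}
$$

At $x=X$, the conditional means of $g(\lambda)$ and $A(\lambda)$ given $\lambda$ are $\mathbf 1$ and

$$I=I(\lambda)=\frac1J\sum_{j,c}\frac{\pi_{jc}\pi_{jc}^T}{p_{jc}}\succeq\kappa\,\mathrm{Id}.$$

Define, at $x=X$,

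$$N=1+\varepsilon^{-1}\big(|g(\lambda)-\mathbf 1|+|A(\lambda)-I|\big).$$

By Hoeffding's inequality, every conditional moment of $N$ given $\lambda$ is bounded by a constant. For a function $Y(\lambda)\geq0$, we write $O_*(Y)$ for a quantity bounded by $CN^CY$. The $q$-th absolute moment of such a quantity is at most $C_q\mathbb EY^q$. Finally, put

$$\ell_k=\lambda_k+\varepsilon.$$

**Lemma 2.** *Uniformly over arrays $x$ that differ from $X$ in at most one item,*

$$u-\lambda=O_*(\varepsilon),\qquad u_k=O_*(\ell_k),\qquad u_k^{-1}=O_*(\ell_k^{-1}),\qquad\Omega^{-1}=(I+m)^{-1}+O_*(\varepsilon).$$

*Proof.* Changing one item changes $g(\lambda)$ and $A(\lambda)$ by $O(1/J)$, and hence changes $N$ by at most a constant factor. So we may compute $N$ at $x$.

Let $\xi=g(\lambda)-\mathbf 1$, and let $\bar A$ be the average of $A$ over the segment from $\lambda$ to $u$. By (10),

$$\bar A(u-\lambda)=\xi+h.\tag{12}$$

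Suppose first that $|A(\lambda)-I|\le\kappa/2$. All denominators on the segment lie in $[\kappa,C]$, so $\bar A$ and $A(u)$ have eigenvalues at least $1/C$. Multiply (12) by $(u-\lambda)^T$ and use $h^T(u-\lambda)\le h^Tu\le C\varepsilon^2$. This gives $|u-\lambda|\le C\varepsilon N$. Also $|\Omega^{-1}|\le C$ in this case.

Otherwise $\varepsilon N\ge\kappa/2$, and (11) gives $|u-\lambda|\le C\varepsilon N$ and $|\Omega^{-1}|\le CN^2$.

In both cases (12) yields $|h|\le C\varepsilon N$, so $u_k\ge\varepsilon/(CN)$ by (11). Thus $\ell_k\le u_k+C\varepsilon N\le CN^2u_k$. The last claim follows from $A(u)=I+O_*(\varepsilon)$, $\Omega^{-1}=O_*(1)$ and $|(I+m)^{-1}|\le1/\kappa$. $\square$

Let $v=(\eta,V)$ be a direction for $(\alpha,\Pi)$, where $V$ has rows $v_{jc}^T$. For a fixed function $f$ of $X$, let $\mathsf D_vf$ be the derivative of $\mathbb E_{\theta+tv}f$ at $t=0$. Then $Hv=\mathsf D_vS$. Write $X^{j\to c}$ for $X$ with response $j$ set to $c$. Conditional independence gives

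$$\mathsf D_vf=\mathrm{Cov}(f,\eta^T\log\lambda)+\sum_j\sum_c\mathbb E\{(v_{jc}^T\lambda)f(X^{j\to c})\}.\tag{13}$$

We write $\mathsf D_V$ when $\eta=0$. Define

$$
b_V=I^{-1}\frac1J\sum_{j,c}\frac{(v_{jc}^T\lambda)\pi_{jc}}{p_{jc}},\qquad\dot u_V=(I+m)^{-1}Ib_V=b_V-(I+m)^{-1}mb_V.\tag{14}
$$

The vector $b_V$ is the least squares coefficient of $V\lambda$ on the columns of $\Pi$, with weights $1/p_{jc}$. In particular $b_{\Pi B}=B\lambda$. Since $I\lambda=\mathbf 1$ and $\sum_cv_{jc}=0$, we have $\mathbf 1^Tb_V=0$. Also $|\dot u_V|\le C|b_V|\le C\|V\|_F/\sqrt J$, where $\|\cdot\|_F$ is the Frobenius norm.

**Lemma 3.** *Let $f=f(u)$ satisfy $|\nabla f|+\varepsilon|\nabla^2f|=O_*(Y)$ at all arrays in Lemma 2. Then item $j$ contributes $O(|v_j|\,\mathbb EY/J)$ to (13), and*

$$\mathsf D_Vf=\mathbb E\{\nabla f(u)^T\dot u_V\}+O(\varepsilon\|V\|_\infty\mathbb EY).$$

*If $f$ also depends directly on the response to one item, the same holds with that item's contribution omitted.*

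*Proof.* Move $x_j$ in a bounded direction $y$. Differentiating (10) once and twice, and using (11) and Lemma 2, we obtain

$$\partial u=\Omega^{-1}\frac1J\sum_c\frac{y_c\pi_{jc}}{\pi_{jc}^Tu}=O_*(J^{-1}),\qquad\partial^2u=O_*(J^{-2}\varepsilon^{-1}).$$

Hence $\partial f=O_*(Y/J)$ and $\partial^2f=O_*(YJ^{-2}\varepsilon^{-1})$.

Because $\sum_cv_{jc}=0$, we may replace $f(X^{j\to c})$ by $f(X^{j\to c})-f(X)$ in (13). This proves the first claim. Now expand these differences to first order at $X$. The remainders sum to $O_*(\|V\|_\infty Y/(J\varepsilon))$, and $1/(J\varepsilon)\le\varepsilon$. The linear terms sum to

$$\nabla f(u)^T\Omega^{-1}\frac1J\sum_{j,c}\frac{(v_{jc}^T\lambda)\pi_{jc}}{\pi_{jc}^Tu}=\nabla f(u)^T\dot u_V+O_*(\varepsilon\|V\|_\infty Y),$$

by Lemma 2. Omitting one item changes this by $O_*(\|V\|_\infty Y/J)$. $\square$

### A.3 Proof of Theorem 1

The proof has five parts. Part 1 controls the directions transverse to the $\Pi E_{kl}$. Part 2 treats the remaining $K^2$ directions. Part 3 inverts $H$, Part 4 finds the limit of $\varphi$, and Part 5 compares it with the information bound. Limits are taken along an arbitrary sequence of $(J,\tau,\Pi)$ with $\varepsilon\to0$, which gives the stated uniformity.

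Put $\sigma_k=1$ for $k\in\mathcal R$, put $\sigma_k^2=\mathbb E\ell_k^{-2}$ for $k\notin\mathcal R$, and let $\sigma=\max_k\sigma_k$. Then $\mathbb E\ell_k^{-2}\le C\sigma_k^2$ for every $k$, and $\sigma_k\to\infty$ for $k\notin\mathcal R$. We need three more facts:

$$
\varepsilon\sigma\to0,\qquad\mathbb E(\ell_k^{-2}\ell_{k'}^{-2})\le C\sigma_k^2\sigma_{k'}^2\ \ (k\ne k'),\qquad\mathbb E(|f|/\ell_k)=o(\sigma_k)\ \ (k\notin\mathcal R),\tag{15}
$$

where $f(\lambda)$ is any fixed square-integrable function.

The first fact is dominated convergence. For the second, write $\lambda_{-k}=(1-\lambda_k)\lambda'$, where $\lambda'\sim\mathrm{Dirichlet}(\alpha_{-k})$ is independent of $\lambda_k$. Then $\mathbb E(\ell_{k'}^{-2}|\lambda_k)$ increases in $\lambda_k$ while $\ell_k^{-2}$ decreases, so they are negatively correlated. For the third, use $\mathbb E(|f|/\ell_k)\le\mathbb E|f|/t+\sigma_k\|f1\{\lambda_k\le t\}\|_2$ and take $t$ small.

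Decompose a direction $v=(\eta,V)$ as

$$V=\Pi B+W,\qquad B=\sum_{k\ne l}B_{kl}E_{kl},$$

where the columns of $W$ are orthogonal to $\{\Pi b:\mathbf 1^Tb=0\}$. This decomposition exists and is unique, because the $E_{kl}$ form a basis of $\{B:\mathbf 1^TB=0\}$. Put

$$t=\big(\eta,(\sigma_kB_{kl})_{k\ne l}\big)\in\mathbb R^{K^2}.$$

Then $\|v\|_\infty\le C(|t|+\|W\|_\infty)$. For $y\in\mathbb R^d$, let $y_j$ be its block for item $j$, and let $y_\Pi$ collect all item blocks.

**Part 1: The item equations.** By (1) and Lemma 2, $S_j=S_j^\circ+O_*(\varepsilon)$. Since $\mathbb E(S_j^\circ|\lambda)=0$, the covariance term in (13) for $f=S_j$ is $O(\varepsilon|\eta|)$. Lemma 2 applied to the $j$-th term of (13), and Lemma 3 with $Y=1$ applied to the others, give

$$H_{jj}=M_j+O(\varepsilon),\qquad H_{jj'}=O(1/J)\quad(j'\ne j).\tag{16}$$

Here $z^TM_jz=\mathbb E\sum_c(z_c^T\lambda)^2/p_{jc}\asymp|z|^2$.

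Take $f=z^TS_j$ with $|z|\le1$. Its gradient in $u$ is within $O_*(\varepsilon)$ of its value at $u=\lambda$. That value has conditional mean $-\sum_c(z_c^T\lambda)\pi_{jc}/p_{jc}$ given $\lambda$. Thus Lemma 3 and (14) give

$$(Hv)_j=(\mathcal KV)_j+O\Big(\varepsilon\|v\|_\infty+\varepsilon^2\sum_k\mathbb E\frac{|b_{V,k}|}{\ell_k^2}\Big),\tag{17}$$

where the operator $\mathcal K$ is defined by

$$z^T(\mathcal KV)_j=\mathbb E\sum_c\frac{(z_c^T\lambda)(v_{jc}^T\lambda-\pi_{jc}^Tb_V)}{p_{jc}}.$$

A similar Schur complement, with similar flat directions, appears in Cui and Xu (2026).

We have $\mathcal K(\Pi B)=0$ and $|b_{V,k}|\le C(|t|/\sigma_k+\lambda_k|t|+\|W\|_\infty)$. So the error in (17) is $O(\varepsilon|t|)+o(1)\|W\|_\infty$.

The normal equations for $b_W$, the bound $p_{jc}\le1$, and the orthogonality of $W\lambda$ to $\Pi b_W$ give

$$\sum_jW_j^T(\mathcal KW)_j=\mathbb E\sum_{j,c}\frac{(W\lambda-\Pi b_W)_{jc}^2}{p_{jc}}\ge\mathbb E|W\lambda|^2\ge\frac{\|W\|_F^2}C .$$

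Hence $\|W\|_F/\sqrt J\le C\|\mathcal KW\|_\infty$. Since $M_jW_j=(\mathcal KW)_j+O(\|W\|_F/\sqrt J)$, it follows that $\|W\|_\infty\le C\|\mathcal KW\|_\infty$. With (17), for small $\varepsilon$ we conclude that

$$\|W\|_\infty\le C\|(Hv)_\Pi\|_\infty+C\varepsilon|t|.\tag{18}$$

**Part 2: The $K^2$ remaining equations.** By (1) and (10), the component of $S$ in the direction $\Pi E_{kl}$ is exactly

$$Ju_l(g_k-g_l)=J\varepsilon^2T_{kl},\qquad T_{kl}:=\frac{u_l(h_l-h_k)}{\varepsilon^2}.$$

Let $F=\big((\log u_k)_k,(T_{kl}/\sigma_k)_{k\ne l}\big)$. Up to an additive constant, $F=\mathsf FS$ for a matrix $\mathsf F$ with $\|\mathsf F\|_\infty\le C\varepsilon^{-2}$. From (9), (11) and Lemma 2,

$$
\begin{aligned}
&T_{kl}=O_*(\ell_k^{-1}),&&\frac{\partial T_{kl}}{\partial u_k}=\frac{u_lm_k}{\varepsilon^2}=O_*(\ell_k^{-2}),\\
&\frac{\partial T_{kl}}{\partial u_l}=-\frac{h_k+\omega'(Ju_l)}{\varepsilon^2}=O_*(\ell_k^{-1}),\qquad&&\nabla^2T_{kl}=O_*(\varepsilon^{-1}\ell_k^{-2}).
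\end{aligned}\tag{19}
$$

Also $|\log u_k|\le C(1+\log N+|\log\lambda_k|)$. So $F$ is bounded in $L^2$. Lemma 3 applies to $T_{kl}$ with $Y=\ell_k^{-2}$, and to $\log u_k$ with $Y=\ell_k^{-1}$. Therefore

$$\text{every entry of }\mathsf FH\text{ in an item column is }O(\sigma/J).\tag{20}$$

Define the $K^2\times K^2$ matrix $\Gamma$ by $\Gamma t=\mathsf D_{(\eta,\Pi B)}F$. Its *regular block* consists of the $K$ Dirichlet indices and the pairs $(k,l)$ with $k\in\mathcal R$. For each $k\notin\mathcal R$, the pairs $(k,l)$ form a *boundary block*. We show that $\Gamma$ is block diagonal up to $o(1)$, and that its diagonal blocks have bounded inverses.

*Regular columns.* Let $k\in\mathcal R$, and let $\bar f(\lambda)=\mathbb E(f|\lambda)$, which is a polynomial. Then

$$\mathsf D_{\Pi E_{kl}}f=\mathbb E\{\lambda_l(\partial_k-\partial_l)\bar f\}=\mathbb E(fs_{kl}).\tag{21}$$

The second equality is integration by parts along $e_k-e_l$. The weight $\lambda_k^{\alpha_k-1}\lambda_l^{\alpha_l}$ vanishes at both ends of each segment. So the regular columns of $\Gamma$ are $\mathbb E(Fs^T)$. Their boundary rows tend to zero by (19) and the third fact in (15).

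Put $\bar a_k=(a_k-\frac12)/(1+\tau)\asymp1$. In probability, $u-\lambda\to0$ and $Ju_k\to\infty$, so $u_kh_k/\varepsilon^2-\bar a_k\to0$ by (9). Therefore

$$\log u_k-\log\lambda_k\to0,\qquad T_{kl}-\Big(\bar a_l-\bar a_k\frac{\lambda_l}{\lambda_k}\Big)\to0$$

in probability. The first convergence holds in $L^2$ for every $k$. The second holds in $L^2$ for $k\in\mathcal R$, because $1/\lambda_k$ then has a finite moment of order greater than two. Thus the regular part of $F$ satisfies

$$F^{\rm reg}-\mathbb EF^{\rm reg}=D_0s+o_{L^2}(1),\tag{22}$$

where $D_0$ is diagonal with entries $1$ and $\bar a_k/(\alpha_k-1)$. So the regular block of $\Gamma$ is $D_0\mathcal I_0+o(1)$.

*Boundary columns, outside the diagonal block.* Let $k'\notin\mathcal R$ and $V=\Pi E_{k'l'}$, so that $b_V=\lambda_{l'}(e_{k'}-e_{l'})$. Since $m_{l'}\lambda_{l'}=O_*(\varepsilon)$, (14) gives

$$\dot u_V=b_V+O_*(\varepsilon+\varepsilon^2\ell_{k'}^{-2}).$$

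For $k\ne k'$ we have $|b_{V,k}|\le\lambda_k$. For such $k$, Lemma 3, (19) and (15) give

$$
\begin{aligned}
|\mathsf D_VT_{kl}|&\le C\,\mathbb E(\ell_k^{-1}+\varepsilon^2\ell_k^{-2}\ell_{k'}^{-2})\le C(\sigma_k+\varepsilon^2\sigma_k^2\sigma_{k'}^2)=o(\sigma_k\sigma_{k'}),\\
|\mathsf D_V\log u_k|&\le C(1+\varepsilon\sigma_{k'}^2)=o(\sigma_{k'}).
\end{aligned}
$$

Also $|\mathsf D_V\log u_{k'}|\le C\,\mathbb E\ell_{k'}^{-1}=o(\sigma_{k'})$. Hence all these entries of $\Gamma$ tend to zero.

*Boundary columns, inside the diagonal block.* Let $k\notin\mathcal R$ and $V=\Pi E_{kl'}$. Replacing $m$ by $m_ke_ke_k^T$ changes $\dot u_V$ by $O(\sum_{k'\ne k}m_{k'})$. The Sherman–Morrison formula then gives

$$\dot u_{V,k}=\frac{\lambda_{l'}}{1+m_k(I^{-1})_{kk}}+O_*\Big(\varepsilon^2\sum_{k'\ne k}\ell_{k'}^{-2}\Big).$$

Using Lemma 3, (19), (15) and $u_l=\lambda_l+O_*(\varepsilon)$, we obtain

$$\mathsf D_VT_{kl}=\mathbb E(\lambda_l\lambda_{l'}\chi_k)+O(\sigma_k+\varepsilon^2\sigma_k^2\sigma^2),\qquad\chi_k=\frac{m_k/\varepsilon^2}{1+m_k(I^{-1})_{kk}}.$$

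The error is $o(\sigma_k^2)$. By (11), $1/\chi_k\asymp u_k^2+\varepsilon^2$. So Lemma 2 and Jensen's inequality give $\mathbb E(\chi_k|\lambda)\asymp\ell_k^{-2}$. Up to $o(1)$, the block is therefore a symmetric matrix lying between constant multiples of

$$\sigma_k^{-2}\,\mathbb E(\lambda_{-k}\lambda_{-k}^T\ell_k^{-2})=\sigma_k^{-2}\,\mathbb E\{(1-\lambda_k)^2\ell_k^{-2}\}\;\mathbb E\lambda'\lambda'^T.$$

The scalar factor tends to one, because $\mathbb E(\lambda_k\ell_k^{-2})\le\sigma_k$. The matrix $\mathbb E\lambda'\lambda'^T$ is positive definite. We conclude that $|\Gamma^{-1}|\le C$ for small $\varepsilon$.

**Part 3: Inverting $H$.** Let $y=Hv$. By (20),

$$|\Gamma t-\mathsf Fy|=|\mathsf D_WF|\le C\sigma\|W\|_\infty .$$

Insert (18) and use $\varepsilon\sigma\to0$. This gives first $|t|\le C|\mathsf Fy|+C\sigma\|y_\Pi\|_\infty$, and then

$$\|W\|_\infty+\sigma^{-1}|t-\Gamma^{-1}\mathsf Fy|\le C\max\big(\|y_\Pi\|_\infty,\ \varepsilon\|\mathsf Fy\|_\infty\big).\tag{23}$$

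In particular $\|v\|_\infty\le C\varepsilon^{-2}\|Hv\|_\infty$. Since $H$ is square, it is invertible, with the stated bound.

**Part 4: The influence function.** Let $v^\circ=(0,(M_j^{-1}S_j^\circ)_j)$. Its item blocks are bounded, centered and mutually uncorrelated. We apply (23) to the random vectors

$$v=\varphi-v^\circ,\qquad y=S-\mathbb ES-Hv^\circ .$$

By (16) and $S_j=S_j^\circ+O_*(\varepsilon)$, each entry of $y_\Pi$ has $L^2$ norm $O(\varepsilon+J^{-1/2})=O(\varepsilon)$. By (20),

$$\mathsf Fy=F-\mathbb EF+O_{L^2}(\sigma/\sqrt J)=F-\mathbb EF+o_{L^2}(1).$$

Each entry of $W$ and of $\sigma^{-1}(t-\Gamma^{-1}\mathsf Fy)$ is a nonrandom linear functional of $y$. By (23) and the Hahn–Banach theorem, it is a linear combination of the entries of $(y_\Pi,\varepsilon\mathsf Fy)$ whose coefficients have absolute sum at most $C$. Its $L^2$ norm is therefore $O(\varepsilon)$.

Thus every entry of $W$ is $O_{L^2}(\varepsilon)$, uniformly, and

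$$t=\Gamma^{-1}(F-\mathbb EF)+o_{L^2}(1).$$

By (22) and the block structure of $\Gamma$, the regular part of $t$ is $\mathcal I_0^{-1}s+o_{L^2}(1)$. For $k\notin\mathcal R$, we have $\|B_{kl}\|_2\le C/\sigma_k\to0$. Since $\varphi=v^\circ+(\eta,\Pi B+W)$, the first limit in (6) follows.

**Part 5: The information bound.** If $\mathcal Iv=0$, then $Hv=0$. So $\mathcal I$ is invertible. Since $\mathbb E\{\varphi(S^{ML})^T\}=\mathrm{Id}$, the matrix Cauchy–Schwarz inequality gives $\mathcal I^{-1}\preceq\Sigma$.

Let $\bar s=(s,S_1^\circ,\dots,S_J^\circ)$. Its covariance is $\mathcal J=\mathrm{diag}(\mathcal I_0,M_1,\dots,M_J)$. Let $\mathsf G$ be the linear map $(\eta,(B_{kl})_{k\in\mathcal R},V)\mapsto(\eta,\Pi B+V)$, so that $\varphi^\circ=\mathsf G\mathcal J^{-1}\bar s$.

By (13) and (21), $\mathsf G^TS^{ML}=\mathbb E(\bar s|X)$. Hence $\mathsf G^T\mathcal I\mathsf G\preceq\mathcal J$, that is, $|\mathcal I^{1/2}\mathsf G\mathcal J^{-1/2}|\le1$. Transposing gives

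$$\mathrm{Cov}(\varphi^\circ)=\mathsf G\mathcal J^{-1}\mathsf G^T\preceq\mathcal I^{-1},$$

which completes (5). The variances of the $\varphi_r^\circ$ lie in $[1/C,C]$. So the first limit in (6) and (5) imply the other two limits. $\square$

### A.4 Proof of Theorem 2

We bound the error of the initial estimator, establish smoothness of (4), linearize its root, and apply the results quoted in Appendix B. The last part proves Remark 1. Put $\delta_n=\sqrt{\log(nJ)/n}$. By decreasing $\varepsilon_0$, we may assume that $J$ exceeds any given constant.

**Part 1: The initial estimator.** By Hoeffding's inequality, with probability at least $1-n^{-2}$, all observed four-way tables are within $C\delta_n$ of those of $\theta$. The tables of $\tilde\theta$ are then also within $C\delta_n$ of those of $\theta$. We show that, after relabeling,

$$\|\tilde\theta-\theta\|_\infty\le C\delta_n.\tag{24}$$

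Write $\approx$ for equality up to $O(\delta_n)$, and let $\tilde\lambda\sim\mathrm{Dirichlet}(\tilde\alpha)$.

Deleting a bounded number of items leaves $\Pi^T\Pi\succeq(\kappa J/2)\mathrm{Id}$. By the Cauchy–Binet formula, some $K$ of the remaining rows have a determinant bounded away from zero. Expanding $\mathbf 1^T$ in these rows shows that one of them can be replaced by $\mathbf 1^T$ with the same property.

Repeating this four times gives vectors $Y_1,\dots,Y_4$ that use disjoint sets of items. Each consists of the constant $1$ and $K-1$ response indicators. They satisfy $\mathbb E(Y_i|\lambda)=R_i\lambda$ with $|R_i^{-1}|\le C$. Under $\tilde\theta$ we have $\mathbb E(R_i^{-1}Y_i|\tilde\lambda)=A_i\tilde\lambda$, where $|A_i|\le C$ and $\mathbf 1^TA_i=\mathbf 1^T$.

For $i\ne i'$, the two-way tables give $\mathbb E\lambda\lambda^T\approx A_i(\mathbb E\tilde\lambda\tilde\lambda^T)A_{i'}^T$. So the $A_i$ have bounded inverses. Comparing two indices through a third shows that $A_i\approx A_1$. Consequently the moments of $\lambda$ and $A_1\tilde\lambda$ agree through order four, up to $O(\delta_n)$.

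Let $\alpha_0=\sum_k\alpha_k$, and let $\zeta$ equal $e_k$ with probability $\alpha_k/\alpha_0$. Define $\tilde\zeta$ likewise. Let $\mu_q$ and $\nu_q$ be the central moments of $z^T\lambda$ and $z^T\zeta$, for $z\in\mathbb R^K$. The gamma representation of the Dirichlet law gives

$$
\mu_2=\frac{\nu_2}{\alpha_0+1},\qquad\mu_3=\frac{2\nu_3}{(\alpha_0+1)(\alpha_0+2)},\qquad\mu_4=\frac{6\nu_4+3\alpha_0\nu_2^2}{(\alpha_0+1)(\alpha_0+2)(\alpha_0+3)}.\tag{25}
$$

Standardize the first $K-1$ coordinates of $\lambda$ and of $\zeta$, using symmetric square roots of their covariances. Call the results $y$ and $\bar y$. The vector $\bar y$ takes $K$ affinely independent values, so $\bar y_1^2$ is an affine function of $\bar y$. Hence $\mathbb E\bar y_1^4=1+|\mathbb E\bar y_1^2\bar y|^2$. With (25), this gives a multivariate form of Pearson's relation for the beta law:

$$\mathbb Ey_1^4=\frac{3(\alpha_0+1)+\frac32(\alpha_0+2)|\mathbb Ey_1^2y|^2}{\alpha_0+3}.$$

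The same identity holds for $A_1\tilde\lambda$ with $\tilde\alpha_0$. With the moments held fixed, the right side has derivative at least $6/(\alpha_0+3)^2$ in $\alpha_0$. Therefore $\tilde\alpha_0\approx\alpha_0$. By (25), the first three moments of $\zeta$ and $A_1\tilde\zeta$ then agree up to $O(\delta_n)$.

We finish by diagonalization, as in Anandkumar et al. (2012). Take $z=(1,\dots,K)^T$, and compute $\mathbb E\{\zeta\zeta^T(z^T\zeta)\}(\mathbb E\zeta\zeta^T)^{-1}$ for both variables. This gives

$$\mathrm{diag}(z)A_1\approx A_1\mathrm{diag}(A_1^Tz).$$

So all but one entry in each column of $A_1$ is $O(\delta_n)$. The columns sum to one and $A_1^{-1}$ is bounded, so $A_1$ is within $O(\delta_n)$ of a permutation matrix. After relabeling, $A_i\approx\mathrm{Id}$ and $\tilde\alpha\approx\alpha$.

For any item $j$, choose a $Y_i$ that does not use it. Comparing the means of $R_i^{-1}Y_i1\{X_j=c\}$ gives $(\mathbb E\lambda\lambda^T)\pi_{jc}\approx(\mathbb E\lambda\lambda^T)\tilde\pi_{jc}$. This proves (24).

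**Part 2: Smoothness.** Let $\Lambda$ denote a quantity of the form $C\varepsilon^{-C}$. The bounds (11) hold for every array $x$ and every $\vartheta$ with $\|\vartheta-\theta\|_\infty\le\kappa/(2Q)$.

A derivative of the left side of (10) in the variables $(\pi_j,x_j)$ of one item carries a factor $1/J$. A mixed derivative in two different items vanishes. Differentiate (10) implicitly once and twice, and use (11). It follows that a derivative of $u$ of order at most two in $(\vartheta,x)$, involving $q$ distinct items, is at most $\Lambda J^{-q}$. The same bound holds for $\log u_k$. It also holds for $z^TS_j=\sum_cx_{jc}z_c^Tu/\pi_{jc}^Tu$, if $q$ counts only items other than $j$. We drop the term free of $x$ in (1), since it cancels in (4).

Now consider $\mathbb E_{\vartheta'}S_\vartheta$. By (13), a derivative in item $j$ of $\vartheta'$ acts as a finite difference in $x_j$, and a second derivative in the same item vanishes. Derivatives in the Dirichlet part of $\vartheta'$ fall on the density and have bounded integrals. So $\mathbb E_{\vartheta'}S_\vartheta$ obeys the same bounds in $(\vartheta,\vartheta')$.

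Summing over items shows that $\nabla G_n$ is $\Lambda$-Lipschitz in the maximum norm, for every data set. The same is true of the Jacobian $H(\vartheta)$ computed under $\vartheta$.

**Part 3: Linearization.** We have

$$G_n(\theta)=(\mathbb P_n-\mathbb E)S,\qquad\nabla G_n(\theta)+H=(\mathbb P_n-\mathbb E)\nabla_\theta S_\theta .$$

Each row of $\nabla_\theta S_\theta$ has boundedly many entries of size at most $\Lambda$, and its other entries are at most $\Lambda/J$. By Hoeffding's inequality and a union bound, with probability at least $1-n^{-2}$,

$$\|G_n(\theta)\|_\infty+\|\nabla G_n(\theta)+H\|_\infty\le\Lambda\delta_n.\tag{26}$$

The bounds on the summands are deterministic. So, on this event, (26) also holds for the resampled equation with $P^*$-probability at least $1-n^{-2}$, after enlarging $\Lambda$.

Now fix one large $\Lambda$ that is valid in all these bounds and exceeds $\|H^{-1}\|_\infty$. Put $\rho=1/(8\Lambda^2)$. For $C_1$ large, $\Delta_n\le1$ implies $\Lambda^2\delta_n\le\rho/8$, and (24) then gives $\|\tilde\theta-\theta\|_\infty\le\rho/4$.

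On the ball of radius $\rho$ around $\theta$, the map $\mathcal T(\vartheta)=\vartheta+H^{-1}G_n(\vartheta)$ satisfies

$$\|\nabla\mathcal T(\vartheta)\|_\infty\le\Lambda^2(\delta_n+\|\vartheta-\theta\|_\infty)\le\tfrac14,\qquad\|\mathcal T(\theta)-\theta\|_\infty\le\Lambda^2\delta_n .$$

It therefore has a unique fixed point in the ball, within $2\Lambda^2\delta_n\le\rho/4$ of $\theta$. This point is the root nearest to $\tilde\theta$, so it is $\hat\theta$. Moreover,

$$\|\hat\theta-\theta-\mathbb P_n\varphi\|_\infty=\|\mathcal T(\hat\theta)-\mathcal T(\theta)\|_\infty\le6\Lambda^6\delta_n^2,$$

which is (7). The same argument applies to the resample, whose average we denote by $\mathbb P_n^*$. Subtracting the two expansions gives

$$\|\hat\theta^*-\hat\theta-(\mathbb P_n^*-\mathbb P_n)\varphi\|_\infty\le12\Lambda^6\delta_n^2 .$$

**Part 4: Gaussian and bootstrap approximation.** We have $\|\varphi\|_\infty\le2\Lambda^2$, and $\Sigma_{rr}\ge1/C$ by (5). Results (B1) and (B2) therefore apply to $\sqrt n\,\mathbb P_n\varphi$ and $\sqrt n(\mathbb P_n^*-\mathbb P_n)\varphi$. By (B3), the remainders in Part 3 add at most $C\Lambda^6\sqrt n\,\delta_n^2\sqrt{\log d}+C/n$ to the error over hyperrectangles. The total is at most $\Delta_n$ when $C_1$ is large.

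The variables $Z_r$ and $\|Z\|_\infty$ have continuous distributions. So each bootstrap quantile lies between the Gaussian quantiles at levels shifted by $\pm O(\Delta_n)$. This proves the coverage of the simultaneous intervals. Together with the symmetry of $Z_r$, it also proves the coverage of the percentile intervals.

**Part 5: Simulation error.** By Part 2 and (24), $\|H(\tilde\theta)-H\|_\infty\le C\Lambda\delta_n$. By Chebyshev's inequality, polynomially many draws in $(n,J)$ then give $\|\hat H-H\|_\infty\le1/(16\Lambda)$ with probability at least $1-1/n$.

On that event, $\vartheta\mapsto\vartheta+\hat H^{-1}G_n(\vartheta)$ has Lipschitz constant at most $1/2$ on the ball of Part 3, and it fixes $\hat\theta$. Use $n^2$ fresh draws at each step. By Hoeffding's inequality, a step is perturbed by at most $C\Lambda^2\sqrt{\log(nJ)}/n\le\rho/4$, with conditional probability at least $1-n^{-2}$. The iterates therefore stay within $\rho/2$ of $\hat\theta$. After $\lceil\log_2n\rceil$ steps they are within $C\Lambda^2\sqrt{\log(nJ)}/n$ of it. $\square$

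### A.5 Proof of Corollary 4

Let $\iota$ copy a topic matrix to all items, and let $\mathsf A$ average over items. Both act as the identity on $\alpha$. Then $\mathsf A\iota=\mathrm{Id}$, and $\iota\mathsf A$ is the average of all item permutations.

At a parameter with identical items, $H$ and $\mathcal I$ commute with these permutations, and hence with $\iota\mathsf A$. So the Jacobian $\mathsf AH\iota$ of the LDA equation has inverse $\mathsf AH^{-1}\iota$, and the influence function is $\mathsf A\varphi$. Similarly, $\mathcal I_{LDA}=\iota^T\mathcal I\iota$ has inverse $\mathsf A\mathcal I^{-1}\mathsf A^T$. By (5),

$$\mathrm{Cov}(\mathsf A\varphi^\circ)\preceq\mathcal I_{LDA}^{-1}\preceq\Sigma_{LDA}=\mathrm{Cov}(\mathsf A\varphi).$$

The average of the uncorrelated vectors $M_j^{-1}S_j^\circ$ is $O_{L^2}(J^{-1/2})$. So, by (6), both $\mathsf A\varphi^\circ$ and $\mathsf A\varphi$ converge to $(\eta^\circ,\pi B^\circ)$ in $L^2$.

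Finally, $(\pi B^\circ)_{cl}=\sum_{k\in\mathcal R,\,k\ne l}B^\circ_{kl}(\pi_{ck}-\pi_{cl})$. Since $\mathcal I_0^{-1}$ is positive definite, the limiting variance is positive for each coordinate listed in the corollary. $\square$

## Appendix B. Results from Chernozhukov, Chetverikov and Kato (2017)

Let $\xi_1,\dots,\xi_n$ be IID centered vectors in $\mathbb R^d$, with $n\ge4$ and $d\ge3$. Let $Z$ be a centered Gaussian vector with the same covariance. Suppose that, for some $b>0$ and $B_n\ge1$, every coordinate satisfies

$$\mathbb E\xi_{1r}^2\ge b,\qquad\mathbb E|\xi_{1r}|^{2+q}\le B_n^q\ \ (q=1,2),\qquad\mathbb Ee^{|\xi_{1r}|/B_n}\le2 .$$

Put $D_n=\{B_n^2\log^7(dn)/n\}^{1/6}$. The constants below depend only on $b$.

- **(B1)** (Proposition 2.1.) Over hyperrectangles, the laws of $n^{-1/2}\sum_i\xi_i$ and $Z$ differ by at most $CD_n$.
- **(B2)** (Proposition 4.3.) With probability at least $1-1/n$, the same bound holds for the empirical bootstrap law of $n^{-1/2}\sum_i(\xi_i^*-\bar\xi)$.
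- **(B3)** (Nazarov's inequality, Lemma A.1.) Moving every face of a hyperrectangle by at most $t$ changes its probability under $Z$ by at most $Ct\sqrt{\log d}$.

If $\|\xi_1\|_\infty\le L$ with $L\ge1$, one may take $B_n=2L^3$.
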